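\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Fine multidegrees and Specht modules]{Fine multidegrees, Specht modules, and determinantal varieties of corank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fine multidegree of the variety of $p \times q$ matrices of rank at most $r$ whenever $r \ge p-3$. Each coefficient is the multiplicity of a rectangle in a Specht module, and it does not depend on the characteristic. In the same range, we obtain a randomized polynomial time test for generic unique completability of an arbitrary pattern. These results follow from a proof of Liu's conjecture on the classes of diagram varieties for all partitions with at most three rows, and for all diagrams with at most two boxes in each column. Both bounds are sharp.
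\end{abstract}
\subjclass[2020]{Primary: 14M12, 14M15, 05E10, 15A83, 13P10}

\maketitle
\tableofcontents

\section{Introduction}

For $1 \le r < \min(p,q)$, let $X_r \subset \A^{pq}$ be the variety of $p \times q$ complex matrices of rank at most $r$. Set $s = p-r$ and $t = q-r$, so $X_r$ has codimension $st$. We call $s$ the \textbf{corank}. The \textbf{fine multidegree polynomial} $\mathfrak{F}_r(z)$ of Huang and Larson \cite{HL} records the class of the closure of $X_r$ in $(\PP^1)^{pq}$. For $S \subset [p] \times [q]$ of size $st$, its coefficient $\llbracket z^S \rrbracket \mathfrak{F}_r$ counts the matrices in $X_r$ with prescribed general entries outside of $S$. This number is also the largest multiplicity of the coordinate subspace defined by $S$ in a Gr\"obner degeneration of $X_r$ \cite[Proposition 2.14]{HL}.

If $r = 1$ or $s = 1$, then every coefficient is $0$ or $1$, and this accounts for the classical universal Gr\"obner bases of these determinantal ideals \cite[Section 2.3]{HL}. Beyond these cases, the support of $\mathfrak{F}_r$ was found by Bernstein for $r = 2$ \cite{Bernstein}, and by Brakensiek, Dhar, Gao, Gopi, and Larson for $s \le 3$ \cite{BDGGL}. Huang and Larson point out that the values of the coefficients were unknown in both ranges \cite[Section 1.1]{HL}. We determine them throughout the second range.

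Let $\alpha_1, \dotsc, \alpha_p \in \C^s$ and $\beta_1, \dotsc, \beta_q \in \C^t$ be vectors of indeterminates, and consider the $st \times st$ determinant
$$D_S(\alpha, \beta) = \det (\alpha_i \otimes \beta_j)_{(i,j) \in S}.$$
A tangent space computation shows that $\llbracket z^S \rrbracket \mathfrak{F}_r \ne 0$ if and only if $D_S \ne 0$, see \cite{BDGGL}. The \textbf{rank} of a polynomial $f(\alpha, \beta)$ in two sets of variables is the least $m$ for which we can write $f = \sum_{k=1}^m g_k(\alpha) h_k(\beta)$.

We call a subset $S$ of $[p] \times [q]$ a \textbf{diagram}, and we call its elements \textbf{boxes}. Symmetrizing along the rows of $S$ and antisymmetrizing along its columns defines a representation of the symmetric group on $|S|$ letters, the \textbf{Specht module} of $S$ \cite{JP}. Let $m_\lambda(S)$ be the multiplicity in it of the irreducible representation indexed by the partition $\lambda$.

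\begin{theorem}\label{thm:fine}
Let $S \subset [p] \times [q]$ have size $st$. Suppose that $s \le 3$, or that each column of $S$ has at most two boxes. Then
$$\llbracket z^S \rrbracket \mathfrak{F}_r = \rk D_S = m_{(t^s)}(S),$$
where $(t^s)$ is the rectangle with $s$ rows and $t$ columns.
\end{theorem}

\begin{example}
If no two boxes of $S$ share a row or a column, then the Specht module is the regular representation, so the coefficient counts standard tableaux of shape $(t^s)$. A general $4 \times 4$ matrix with unknown diagonal has $2$ completions of rank $2$, as in \cite[Section 2.3]{HL}. A general $9 \times 9$ matrix with unknown diagonal has $42$ completions of rank $6$.
\end{example}

\subsection{Diagram varieties}

Let $\A^S$ be the space of $p \times q$ matrices supported on $S$. The \textbf{diagram variety} $\Xi_S \subset \Gr(p, p+q)$ is the closure of the set of row spans of the matrices $[I_p \mid Z]$ with $Z \in \A^S$. If $S$ is the Young diagram of $\lambda$, then $\Xi_\lambda$ is a Schubert variety of dimension $|\lambda|$. For any $S$, there are therefore nonnegative integers $c_\lambda(S)$ with
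$$[\Xi_S] = \sum_{|\lambda| = |S|} c_\lambda(S) \, [\Xi_\lambda].$$
We have $\llbracket z^S \rrbracket \mathfrak{F}_r = c_{(t^s)}(S)$, see Lemma~\ref{lem:fineschubert}.

Liu conjectured that $c_\lambda(S) = m_\lambda(S)$ for all $S$ and $\lambda$ \cite{LiuThesis}. (He indexes the variety by the complement of $S$. The two formulations agree by Magyar's complementation theorem \cite{Magyar}.) The conjecture holds for skew shapes, and Liu proved the resulting formula for the degree of $\Xi_S$ when $S$ is the edge set of a forest in $K_{p,q}$. Pawlowski showed that the conjecture is false in general \cite{Pawlowski}. We prove it in two large families of cases.

\begin{theorem}\label{thm:liu}
We have $c_\lambda(S) = m_\lambda(S)$ in each of the following cases:
\begin{enumerate}
\item $S$ is arbitrary and $\lambda$ has at most three rows;
\item $\lambda$ is arbitrary and each column of $S$ has at most two boxes.
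\end{enumerate}
\end{theorem}

The bounds in Theorems~\ref{thm:fine} and \ref{thm:liu} cannot be increased.

\begin{example}\label{ex:sharp}
Pawlowski's counterexample is the set $S_0$ of off-diagonal boxes of a $4 \times 4$ square, which has three boxes in each column. For $\lambda = (4,4,2,2)$, we have $c_\lambda(S_0) = 1$ and $m_\lambda(S_0) = 2$. Now take $p = q = 6$, $r = 2$, and $S = S_0 \cup \{5,6\}^2$. The Specht module of $S$ is the induction product of those of $S_0$ and $(2,2)$, so $m_{(4^4)}(S) = 2$. A completion of rank $2$ has the form $\left(\begin{smallmatrix} BD^{-1}C & B \\ C & D \end{smallmatrix}\right)$ with $B$ and $C$ known, and the four known diagonal entries are linear conditions on $D^{-1}$. Hence $\llbracket z^S \rrbracket \mathfrak{F}_2 = 1$.
\end{example}

In particular, the identity of Theorem~\ref{thm:fine} fails both in corank four and in rank two. We do not obtain a formula for all coefficients in those cases.

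\subsection{An explicit formula}

For any integer $s \ge 2$ and any diagram $S$, set
$$F_S(x_1, \dotsc, x_s) = \sum_\lambda c_\lambda(S) \, s_\lambda(x_1, \dotsc, x_s),$$
where $s_\lambda$ is the Schur polynomial. Let $n = s-1$ and $\sigma = \prod_{b=1}^n (1-t_b)^{-1}$. To a loopless multigraph $G = (B,K)$ with $\gamma$ connected components, we attach a series $H_G \in \mathbb{Z}\llbracket t_1, \dotsc, t_n \rrbracket$ as follows. If $K = \emptyset$, set $H_G = \sigma^{|B|}$. Otherwise, set
\begin{equation}\label{eq:recursion}
H_G = \sigma^{\gamma} \cdot \Big[ \sigma^{-\gamma} \sum_{A \subsetneq K} (-1)^{|K \setminus A| + 1} H_{(B,A)} \Big]_{\ge |K|},
\end{equation}
where the bracket retains the terms of degree at least $|K|$. This is a form of Derksen's recursion for subspace arrangements \cite{Derksen07, Derksen09}. The series $H_G$ is a symmetric rational function, see Lemma~\ref{lem:hilbert}.

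\begin{theorem}\label{thm:formula}
Suppose that each column of $S$ has at most two boxes. Let $d_i$ be the number of boxes in row $i$, and let $G$ be the multigraph on $[p]$ whose edges are the columns with two boxes. Then
\begin{equation}\label{eq:formula}
F_S(x_1, \dotsc, x_s) = \sum_{\kappa \colon [p] \to [s]} \ \prod_{i=1}^p x_{\kappa(i)}^{d_i} \ \prod_{a=1}^s H_{G[\kappa^{-1}(a)]}(x_b/x_a : b \ne a),
\end{equation}
where $G[B]$ is the induced subgraph on $B$. For an arbitrary diagram, adding a column with $s$ boxes multiplies $F_S$ by $x_1 \dotsm x_s$, and $F_S = 0$ if some column has more than $s$ boxes. These statements hold over every algebraically closed field.
\end{theorem}

When $s \le 3$, Theorem~\ref{thm:formula} computes $F_S$ for every diagram, although the formula involves cancellation. It answers the question of \cite[Remark 1.10]{HL} for these varieties.

\begin{corollary}\label{cor:char}
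If $r \ge p-3$, then $\mathfrak{F}_r(z)$ does not depend on the characteristic of the field.
\end{corollary}

\subsection{Unique completability}

For a diagram $S$ of any size, let $N_r(S) \in \{1, 2, \dotsc, \infty\}$ be the number of matrices in $X_r$ which agree with a general point of $X_r$ outside of $S$. The problem of recognizing when $N_r(S) = 1$ goes back to Singer and Cucuringu \cite{SC}. It is the analogue of generic global rigidity, which has a randomized polynomial time test by the work of Connelly and of Gortler, Healy, and Thurston \cite{Connelly, GHT}. For matrix completion, the corresponding condition on stresses is sufficient but not necessary, see \cite{KTT, JJT}. We solve the problem in corank at most three.

\begin{theorem}\label{thm:algorithm}
There is a randomized algorithm which, given $S \subset [p] \times [q]$, a rank $r \ge p-3$, and an integer $k \ge 1$, computes $\min(k, N_r(S))$ with error probability at most $1/3$ in time polynomial in $p$, $q$, and $k$.
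\end{theorem}

\medskip

The proof of Theorem~\ref{thm:liu} has three steps. First, the solutions of a bilinear system give linearly independent evaluations of its Jacobian, and this shows that $c_\lambda(S) \le m_\lambda(S)$ for every diagram. The same idea was used for Littlewood--Richardson coefficients by Belkale \cite{Belkale} and for quivers in \cite{DSW}, and Lam recently expressed all Schubert structure constants as ranks of determinants \cite{Lam}. Second, we show that $F_S$ is the Euler characteristic of a twist of a product of ideals of $2 \times 2$ minors. This comparison of $K$-theory with cohomology inverts the torus weights, and it is modeled on the exceptional Riemann--Roch theorems of \cite{BEST, LLPP}. It proves the theorem once many isolated boxes have been added to each row. Third, we show that removing such a box cannot increase the gap between the two sides.

Section~\ref{sec:bilinear} contains the inequalities. Theorem~\ref{thm:formula} is proved in Section~\ref{sec:localization}, Theorems~\ref{thm:fine} and \ref{thm:liu} in Section~\ref{sec:proof}, and Theorem~\ref{thm:algorithm} in Section~\ref{sec:completions}.

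\section{Bilinear systems and Schur modules}\label{sec:bilinear}

In this section, we bound several intersection numbers by dimensions of spaces of polynomials. We write $S_j = \{i : (i,j) \in S\}$ for the $j$th column of $S$.

\subsection{Schur modules}

Let $\Sch_\lambda$ be the Schur functor, and let $\lambda'$ be the conjugate of $\lambda$. Fix an order on $S$, and set
$$e_S = \bigwedge_{(i,j) \in S} e_i \otimes e_j \ \in \ {\textstyle\bigwedge^{|S|}} (\C^p \otimes \C^q) = \bigoplus_{|\lambda| = |S|} \Sch_\lambda \C^p \otimes \Sch_{\lambda'} \C^q.$$
Let $e_{S, \lambda}$ be the component of $e_S$ in the summand indexed by $\lambda$.

Let $V = \C^s$, and regard $\alpha = (\alpha_1, \dotsc, \alpha_p) \in V^p$ as an $s \times p$ matrix. Let $M_S \subset \C[V^p]$ be the span of the coordinates of
$$(\alpha \otimes 1) \, e_S = \pm \bigwedge_{j} \bigwedge_{i \in S_j} \alpha_i \otimes e_j.$$
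Thus $M_S$ is spanned by the products $\prod_j \Delta_j$, where $\Delta_j$ is a minor of $\alpha$ with column set $S_j$. This is the \textbf{Schur module} of $S$. It corresponds to the Specht module under Schur--Weyl duality \cite{Magyar}, so
\begin{equation}\label{eq:schur}
M_S \cong \bigoplus_\lambda (\Sch_\lambda V^*)^{\oplus m_\lambda(S)}.
\end{equation}

\begin{lemma}\label{lem:rank}
The tensor $e_{S,\lambda}$ has rank $m_\lambda(S)$. If $|S| = st$, then $\rk D_S = m_{(t^s)}(S)$.
\end{lemma}

\begin{proof}
Let $U_\lambda \subset \Sch_\lambda \C^p$ be the smallest subspace with $e_{S,\lambda} \in U_\lambda \otimes \Sch_{\lambda'}\C^q$. Under the Cauchy decomposition $\C[V^p] = \bigoplus_\lambda \Sch_\lambda V^* \otimes \Sch_\lambda \C^p$, we have $M_S = \bigoplus_\lambda \Sch_\lambda V^* \otimes U_\lambda$. Comparing with \eqref{eq:schur} for $\dim V \ge p$ gives the first claim.

Let $\lambda = (t^s)$. The line $\bigwedge^{st}(\C^s \otimes \C^t)$ equals $\Sch_\lambda \C^s \otimes \Sch_{\lambda'} \C^t$, so
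$$D_S(\alpha, \beta) = (\alpha \otimes \beta) \, e_S = (\Sch_\lambda \alpha \otimes \Sch_{\lambda'} \beta)(e_{S,\lambda}).$$
By irreducibility, the functionals $\Sch_\lambda \alpha$ span the dual of $\Sch_\lambda \C^p$, and likewise for $\beta$. Hence $D_S$ and $e_{S,\lambda}$ have the same rank.
\end{proof}

\subsection{Bilinear systems}

\begin{lemma}\label{lem:bilinear}
Let $f \colon \C^a \times \C^b \to \C^{a+b}$ be a polynomial map such that $f(u,v)$ is affine-linear in $u$ and affine-linear in $v$. Let $\operatorname{Jac}(u,v)$ be its Jacobian determinant. Then $f$ has at most $\rk \operatorname{Jac}$ zeros at which $\operatorname{Jac}$ does not vanish.
\end{lemma}

\begin{proof}
The derivative $f_u$ depends only on $v$, and $f_v$ depends only on $u$. Therefore
$$f(u,v) - f(u',v') = f_u(v')(u-u') + f_v(u)(v-v').$$
If $(u,v)$ and $(u',v')$ are distinct zeros, it follows that $\operatorname{Jac}(u,v') = 0$. So if $(u_1,v_1), \dotsc, (u_c,v_c)$ are distinct nonsingular zeros, then $(\operatorname{Jac}(u_k,v_l))_{k,l}$ is an invertible diagonal matrix.
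\end{proof}

\begin{proposition}\label{prop:inequality}
For every diagram $S$ and every $\lambda$, we have $c_\lambda(S) \le m_\lambda(S)$.
\end{proposition}

\begin{proof}
We may assume that $\lambda \subset [p] \times [q]$ and $|\lambda| = |S|$. The complement $\lambda^c$ is the Young diagram of a partition $\mu$, rotated by a half turn. The Schubert class $[\Xi_{\lambda^c}]$ is dual to $[\Xi_\lambda]$ under the intersection pairing. By Kleiman's theorem \cite{Kleiman}, a general translate of $\Xi_S$ meets $\Xi_{\lambda^c}$ transversally in $c_\lambda(S)$ points, all of which lie in the open cells of the two varieties. In other words, for general $g \in GL_{p+q}$, the $pq$ equations
$$[I_p \mid Z] \; g \begin{bmatrix} -Z' \\ I_q \end{bmatrix} = 0, \qquad (Z, Z') \in \A^S \times \A^{\lambda^c},$$
have $c_\lambda(S)$ nonsingular solutions. The differential of the left side is $(\dot Z, \dot Z') \mapsto \dot Z R - P \dot Z'$, where the $p \times p$ matrix $P$ depends only on $Z$ and the $q \times q$ matrix $R$ depends only on $Z'$. Up to sign, the Jacobian determinant is
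$$\big( (1 \otimes R^{\mathsf T}) \, e_S \big) \wedge \big( (P \otimes 1) \, e_{\lambda^c} \big).$$
The vector $e_{\lambda^c}$ is a lowest weight vector for $GL_p \times GL_q$, so it is a pure tensor $y \otimes y'$ in $\Sch_\mu \C^p \otimes \Sch_{\mu'} \C^q$. The wedge product pairs this summand only with the summand indexed by $\lambda$, and there it is the tensor product of a pairing for $GL_p$ and a pairing for $GL_q$. So the Jacobian is the contraction of $e_{S,\lambda}$ with a functional on $\Sch_\lambda \C^p$ depending only on $Z$ and a functional on $\Sch_{\lambda'} \C^q$ depending only on $Z'$. Its rank is at most $m_\lambda(S)$ by Lemma~\ref{lem:rank}. Now apply Lemma~\ref{lem:bilinear}.
\end{proof}

\begin{lemma}\label{lem:fineschubert}
Over any algebraically closed field, if $|S| = st$, then $\llbracket z^S \rrbracket \mathfrak{F}_r = c_{(t^s)}(S)$.
\end{lemma}

\begin{proof}
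Let $A$ be a general $p \times q$ matrix, and let $E_0$ be the row span of $[I_p \mid -A]$. The subspaces $E$ with $\dim (E \cap E_0) \ge s$ form a general translate of the Schubert variety dual to $\Xi_{(t^s)}$. It meets $\Xi_S$ in finitely many points, all in the open cell \cite{Kleiman}, and the intersection is the scheme of $Z \in \A^S$ with $\rk(A + Z) \le r$. As $X_r$ is Cohen--Macaulay, the length of this scheme is the intersection number $c_{(t^s)}(S)$. It is also the degree of the projection $X_r \to \A^{S^c}$, which is $\llbracket z^S \rrbracket \mathfrak{F}_r$.
\end{proof}

\subsection{The cone of a diagram}

Suppose that each column of $S$ has at most $s = \dim V$ boxes. Let $W_S \subset V^{p+q}$ be the closure of the image of
$$\phi \colon V^p \times \A^S \to V^{p+q}, \qquad (\alpha, Z) \mapsto [\alpha \mid \alpha Z].$$
This is an affine cone. The map $\phi$ is an embedding on the open set where $(\alpha_i)_{i \in S_j}$ is linearly independent for all $j$. More generally, let $L \subset V^p$ be a linear subspace whose general point has this independence property, and let $W_{S,L}$ be the closure of $\phi(L \times \A^S)$.

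\begin{lemma}\label{lem:cone}
We have $\deg W_{S,L} \le \dim M_S|_L$, where $M_S|_L$ is the image of $M_S$ in $\C[L]$.
\end{lemma}

\begin{proof}
A general affine subspace of complementary dimension meets $W_{S,L}$ transversally in $\deg W_{S,L}$ points, all in the locus where $\phi$ is an embedding. Pulling back its equations gives a system on $L \times \A^S$ as in Lemma~\ref{lem:bilinear}. The partial derivative of $\phi$ with respect to $Z_{ij}$ is $\alpha_i \otimes e_{p+j}$, and the wedge product of these derivatives has its coordinates in $M_S$. By Laplace expansion, the Jacobian of the system lies in $M_S|_L \otimes \C[\A^S]$, so its rank is at most $\dim M_S|_L$.
\end{proof}

\section{Localization}\label{sec:localization}

In this section, we compute $F_S$ and identify it with an Euler characteristic. The arguments are valid over any algebraically closed field. Let $s \ge 2$, and let $T \subset GL(V)$ be the diagonal torus. We write $w_1, \dotsc, w_s$ for the weights of $V$ in the equivariant Chow ring of a point, and we set
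$$x_a = 1/w_a.$$
The equivariant top Chern class is denoted by $e(\cdot)$.

\subsection{Equivariant multiplicities}

Let $Y$ be a $T$-stable subvariety of a smooth $T$-variety, and let $y$ be an isolated fixed point of the ambient variety. The \textbf{equivariant multiplicity} $\varepsilon_y(Y)$ is the restriction of $[Y]$ to $y$, divided by the product of the tangent weights at $y$. We use the following facts from \cite[Section 4]{Brion}. It depends only on a $T$-stable neighborhood of $y$ in $Y$, and it is multiplicative in products. If $Y \to Y'$ is equivariant, proper, and birational, then $\varepsilon_{y'}(Y')$ is the sum of $\varepsilon_y(Y)$ over the fixed points $y$ above $y'$. If the ambient variety is projective with finitely many fixed points, then $\int_Y \theta = \sum_y \theta|_y \, \varepsilon_y(Y)$ for every equivariant class $\theta$.

\begin{lemma}\label{lem:reciprocal}
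Let $Y$ be a $T$-stable subvariety of a representation with nonzero weights, and choose a basis of weight vectors. Suppose that the coordinate dual to a basis vector of weight $\chi$ does not vanish on $Y$. Then $\chi \cdot \varepsilon_0(Y)$ is a sum of reciprocals of (possibly empty) products of weights.
\end{lemma}

\begin{proof}
The divisor of this coordinate on $Y$ is an effective $T$-stable cycle with class $\chi \cdot [Y]$. Apply induction on the dimension to its components. The only $T$-stable point is the origin, and its multiplicity is $1$.
\end{proof}

Let $\mathcal{S}$ be a $T$-stable subbundle of the trivial bundle with fiber $V^{p+q}$ over a projective $T$-variety $Y$. Its total space is the zero scheme of a regular section of the quotient bundle on $Y \times V^{p+q}$. The pushforward of its class to $V^{p+q}$ is therefore $\int_Y e(V^{p+q}/\mathcal{S})$. If the total space maps birationally onto a cone $W$, then dividing by $e(V^{p+q})$ gives
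\begin{equation}\label{eq:collapse}
\varepsilon_0(W) = \int_Y \frac{1}{e(\mathcal{S})}, \qquad \deg W = \int_Y \frac{1}{c(\mathcal{S})}.
\end{equation}
The second formula, in which $c$ is the ordinary total Chern class, is the first with every $w_a$ set equal to $1$. If the map has fibers of positive dimension, then both integrals vanish.

\begin{lemma}\label{lem:FW}
If each column of $S$ has at most $s$ boxes, then $\varepsilon_0(W_S) = (x_1 \dotsm x_s)^p F_S$, and so $\deg W_S = F_S(1, \dotsc, 1)$. Otherwise $F_S = 0$.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the tautological subbundle on $\Xi_S$, and let $y_1, \dotsc, y_p$ be the Chern roots of $\mathcal{E}^*$. Over the open cell, the map from the total space of $V \otimes \mathcal{E}$ to $V^{p+q}$ is $\phi$. It is birational onto $W_S$ in the first case, and it has fibers of positive dimension in the second. By the Cauchy identity,
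$$\int_{\Xi_S} \frac{1}{e(V \otimes \mathcal{E})} = \int_{\Xi_S} \prod_{a,i} \frac{x_a}{1 - x_a y_i} = (x_1 \dotsm x_s)^p \sum_\lambda s_\lambda(x) \int_{\Xi_S} s_\lambda(y).$$
The last integral is $c_\lambda(S)$.
\end{proof}

\subsection{The local identity}

Let $Q$ be a representation of a torus with independent weights $w_1, \dotsc, w_n$, where $n \ge 1$, and let $w_0$ be a further independent weight. Let $Q_0$ be the same vector space with weights $w_b - w_0$. Fix a loopless multigraph $G = (B,K)$ with $\gamma$ components, and write points of $Q_0^B$ as $(u_i)_{i \in B}$. We give two interpretations of $H_G$.

For an edge $e = kl$, let $I_e$ be the ideal generated by the $n$ coordinates of $u_k - u_l$. For $A \subset K$, set $J_A = \prod_{e \in A} I_e$. We grade the coordinate ring of $Q_0^B$ so that the $b$th coordinate of each $u_i$ has degree $t_b$. The following lemma is a case of the results of \cite{Derksen07, Derksen09}. We include the short proof.

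\begin{lemma}\label{lem:hilbert}
The Hilbert series of $J_K$ is $H_G$.
\end{lemma}

\begin{proof}
We induct on $|K|$, the case $K = \emptyset$ being clear. Let $R'$ be the polynomial subring generated by the linear forms in the ideals $I_e$ for $e \in K$, and let $J'_A = J_A \cap R'$. The Hilbert series of $J_A$ is $\sigma^\gamma$ times that of $J'_A$.

The inclusions among the $J'_A$ form a commutative cube. Consider its total complex, whose terms are $\bigoplus_{|A| = i} J'_A$. The ideals $I_e$ together generate the irrelevant ideal of $R'$. So near any point of $\operatorname{Proj} R'$, one of them is the unit ideal, and there the complex is the cone of an identity map. The complex of sheaves is therefore exact.

By a theorem of Conca and Herzog \cite[Theorem 3.1]{CH}, a product of $k$ ideals generated by linear forms has regularity $k$. So for $d \ge |K|$, the $d$th twist of each sheaf in the complex has no higher cohomology, and its global sections are the degree $d$ part of the corresponding module. Hence $\sum_A (-1)^{|A|} \operatorname{Hilb}(J'_A)$ has no terms of degree at least $|K|$. As $J'_K$ vanishes in degrees less than $|K|$, we obtain \eqref{eq:recursion}.
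\end{proof}

Let $\Gamma_G \subset Q_0^B \times \PP(Q)^K$ be the closure of the graph of $(u_i) \mapsto ([u_k - u_l])_{kl \in K}$. Let $\eta_e$ be the equivariant first Chern class of the tautological line $\mathcal{O}_e(-1) \subset Q$ on the factor indexed by $e$. At a fixed point, $\eta_e$ restricts to one of $w_1, \dotsc, w_n$. Set
$$h_G = (w_1 \dotsm w_n)^{|B|} \sum_y \varepsilon_y(\Gamma_G) \prod_{e \in K} \frac{w_0}{\eta_e|_y},$$
where the sum is over the fixed points.

\begin{proposition}\label{prop:local}
We have $h_G = H_G(w_0/w_1, \dotsc, w_0/w_n)$.
\end{proposition}

\begin{proof}
Put $t_b = w_0/w_b$, so that $\sigma = \prod_b w_b/(w_b - w_0)$. If $K = \emptyset$, then $h_G = \sigma^{|B|}$. Suppose that $K \ne \emptyset$. The tangent weights of the ambient space have the form $w_b - w_0$ or $w_b - w_{b'}$ with $b, b' \ge 1$. So we may expand $h_G$ as a power series in $w_0$ over $\mathbb{Q}(w_1, \dotsc, w_n)$, and this series is divisible by $w_0^{|K|}$. By induction and \eqref{eq:recursion}, it suffices to show that
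$$\Theta = \sigma^{-\gamma} \sum_{A \subset K} (-1)^{|A|} h_{(B,A)}$$
is a polynomial in $w_0$ of degree less than $|K|$.

The projection $\Gamma_G \to \Gamma_{(B,A)}$ is proper and birational, so each $h_{(B,A)}$ can be computed as a sum over the fixed points of $\Gamma_G$. We have $\Gamma_G \cong \Gamma' \times Q_0^\gamma$, where $\Gamma'$ is the locus on which $u_i = 0$ for one chosen vertex $i$ in each component of $G$. Therefore
\begin{equation}\label{eq:theta}
\Theta = (w_1 \dotsm w_n)^{|B| - \gamma} \sum_y \varepsilon_y(\Gamma') \prod_{e \in K} \frac{\eta_e|_y - w_0}{\eta_e|_y}.
\end{equation}

For $e = kl$, the vector $u_k - u_l$ is an invariant section on $\Gamma'$ of a twist of $\mathcal{O}_e(-1)$ with first Chern class $\eta_e - w_0$. The common zeros of these sections lie in $\{0\} \times \PP(Q)^K$. So $\prod_e (\eta_e - w_0) \smallfrown [\Gamma']$ is the pushforward of an equivariant class $\theta$ on $\PP(Q)^K$, and the sum in \eqref{eq:theta} equals
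$$\sum_y \frac{\theta|_y}{e(T_y \PP(Q)^K) \prod_e \eta_e|_y}.$$
The numerators are polynomials and the denominators do not involve $w_0$. Thus $\Theta$ is a polynomial in $w_0$.

As $K \ne \emptyset$, some coordinate of some $u_i$ does not vanish on $\Gamma'$. Lemma~\ref{lem:reciprocal}, applied to this coordinate in the standard affine chart at $y$, shows that $\varepsilon_y(\Gamma') = O(1/w_0)$ as $w_0 \to \infty$. By \eqref{eq:theta}, the degree of $\Theta$ is at most $|K| - 1$.
\end{proof}

\subsection{Diagrams with two boxes in each column}\label{ssec:graph}

Suppose that each column of $S$ has at most two boxes. Let $G = ([p], K)$ and $d = (d_1, \dotsc, d_p)$ be as in Theorem~\ref{thm:formula}. Let
$$Y \subset \PP(V)^p \times \Gr(2,V)^K$$
be the closure of the locus $Y^\circ$ of tuples $((\ell_i), (\Pi_e))$ with $\Pi_e = \ell_k \oplus \ell_l$ for each edge $e = kl$. For $s = 3$, this is Martin's picture variety of $G$ \cite{Martin}. Let $\mathcal{S}_S \subset Y \times V^{p+q}$ be the direct sum of the tautological bundles $\ell_1, \dotsc, \ell_p$, a further copy of $\ell_i$ for each column $\{i\}$ of $S$, and $\Pi_e$ for each edge $e$. Its total space maps birationally onto $W_S$.

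Let $J \subset \C[V^p]$ be the product, over the edges $kl$ of $G$, of the ideal of $2 \times 2$ minors of $[\alpha_k \mid \alpha_l]$. It is homogeneous for the $\mathbb{Z}^p$-grading, and $J_d = M_S$. Let $\mathcal{J}$ be the corresponding ideal sheaf on $\PP(V)^p$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The fixed points of $\PP(V)^p$ are indexed by maps $\kappa \colon [p] \to [s]$. Fix one. Let $U$ be the $T$-stable neighborhood of $\kappa$ on which the coordinate $\kappa(i)$ of $\ell_i$ is nonzero for all $i$, and $\ell_k \ne \ell_l$ for each edge $kl$ with $\kappa(k) \ne \kappa(l)$. On $U$, the line $\ell_i$ is spanned by $e_{\kappa(i)} + u_i$, where $u_i$ lies in the span $Q^{(\kappa(i))}$ of the other basis vectors. If $\kappa(k) = \kappa(l) = a$, then planes containing $\ell_k$ correspond to lines in $Q^{(a)}$, and $\ell_k \oplus \ell_l$ corresponds to $[u_k - u_l]$. So the preimage of $U$ in $Y$ is equivariantly isomorphic to an open subset of $\prod_a \Gamma_{G[\kappa^{-1}(a)]}$ which contains all of the fixed points. In the factor indexed by $a$, we take $Q = Q^{(a)}$, and $w_a$ plays the role of $w_0$.

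At a fixed point $y$ over $\kappa$, we have
$$\frac{(w_1 \dotsm w_s)^p}{e(\mathcal{S}_S)|_y} = \prod_{i=1}^p \Big( x_{\kappa(i)}^{d_i} \prod_{b \ne \kappa(i)} w_b \Big) \prod_{\substack{e = kl \in K \\ \kappa(k) = \kappa(l)}} \frac{w_{\kappa(k)}}{\eta_e|_y}.$$
Multiply by $\varepsilon_y(Y)$ and sum over all fixed points. By \eqref{eq:collapse} and Lemma~\ref{lem:FW}, the left side gives $F_S$. The right side gives $\sum_\kappa \prod_i x_{\kappa(i)}^{d_i} \prod_a h_{G[\kappa^{-1}(a)]}$. As $w_a/w_b = x_b/x_a$, Proposition~\ref{prop:local} yields \eqref{eq:formula}.

Now let $S$ be arbitrary. If some column has more than $s$ boxes, then $F_S = 0$ by Lemma~\ref{lem:FW}. Otherwise, adding a column with $s$ boxes replaces $W_S$ by $W_S \times V$, which multiplies $\varepsilon_0(W_S)$ by $x_1 \dotsm x_s$.
\end{proof}

Corollary~\ref{cor:char} follows from Lemma~\ref{lem:fineschubert} and Theorem~\ref{thm:formula} in three variables.

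\begin{proposition}\label{prop:euler}
If each column of $S$ has at most two boxes, then $\deg W_S = \chi(\PP(V)^p, \mathcal{J}(d))$.
\end{proposition}

\begin{proof}
We compute the character of $T$ on $\sum_i (-1)^i H^i(\mathcal{J}(d))$ by localization in $K$-theory, writing $x_a$ for the character of the $a$th coordinate function on $V$. At the fixed point $\kappa$, the fiber of $\mathcal{O}(d)$ has character $\prod_i x_{\kappa(i)}^{d_i}$, and the coordinates of $u_i$ have characters $x_b/x_{\kappa(i)}$. On the neighborhood $U$ above, the minors of an edge $kl$ generate the unit ideal if $\kappa(k) \ne \kappa(l)$, and they generate $I_{kl}$ otherwise. So on $U$, the sheaf $\mathcal{J}$ is the external tensor product of the ideals of Lemma~\ref{lem:hilbert} for the graphs $G[\kappa^{-1}(a)]$. The contribution of $\kappa$ is $\prod_i x_{\kappa(i)}^{d_i}$ times the product of their Hilbert series. By \eqref{eq:formula}, the character is $F_S$. Now set every $x_a$ equal to $1$ and use Lemma~\ref{lem:FW}.
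\end{proof}

\section{Proof of Theorems~\ref{thm:fine} and \ref{thm:liu}}\label{sec:proof}

We return to the complex numbers. Proposition~\ref{prop:euler} shows that the bound in Lemma~\ref{lem:cone} is attained when every $d_i$ is large. We use that lemma a second time, on a hyperplane section, to descend to all $d$.

\begin{proposition}\label{prop:equality}
Let $\dim V = s \ge 2$, and suppose that each column of $S$ has at most two boxes. Then $\dim M_S = \deg W_S$.
\end{proposition}

\begin{proof}
Set $\delta(S) = \dim M_S - \deg W_S$, which is nonnegative by Lemma~\ref{lem:cone}. Let $S^+$ be obtained from $S$ by adding a new column with one box, in row $i$. This changes neither $Y$ nor $J$, and it increases $d_i$ by $1$. We claim that $\delta(S) \le \delta(S^+)$.

Let $f$ be a general linear form on $V$, and let $L = \{\alpha \in V^p : f(\alpha_i) = 0\}$. Multiplication by $f(\alpha_i)$ embeds $M_S$ in the kernel of the restriction $M_{S^+} \to M_{S^+}|_L$. By Lemma~\ref{lem:cone},
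\begin{equation}\label{eq:step}
\dim M_{S^+} - \dim M_S \ge \dim M_{S^+}|_L \ge \deg W_{S^+, L}.
\end{equation}

Let $\xi = c_1(\ell_i^*)$, and let $Y_f \subset Y$ be the divisor on which $f$ vanishes on $\ell_i$. As $f$ is general, $Y_f$ contains no irreducible component of $Y \setminus Y^\circ$. Its intersection with $Y^\circ$ is a nonempty open subset of a product of projective spaces. So $Y_f$ is irreducible and generically reduced, with class $\xi \smallfrown [Y]$, and the total space of $\mathcal{S}_{S^+}$ over it maps birationally onto $W_{S^+,L}$. Because $\mathcal{S}_{S^+} = \mathcal{S}_S \oplus \ell_i$, we have $c(\mathcal{S}_{S^+}) = (1-\xi) \, c(\mathcal{S}_S)$. Then \eqref{eq:collapse} gives
$$\deg W_{S^+} - \deg W_S = \int_Y \frac{\xi}{c(\mathcal{S}_{S^+})} = \int_{Y_f} \frac{1}{c(\mathcal{S}_{S^+})} = \deg W_{S^+,L}.$$
Together with \eqref{eq:step}, this proves the claim.

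By repeating this operation, we reach a diagram $S'$ whose row sizes $d'_i$ are all as large as we like, with $\delta(S) \le \delta(S')$. For large $d'$, the Hilbert function of $J$ agrees with its Hilbert polynomial, so $\dim M_{S'} = \dim J_{d'} = \chi(\mathcal{J}(d'))$. Hence $\delta(S') = 0$ by Proposition~\ref{prop:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liu}]
Take $\dim V = 3$ in case (1), and take $\dim V = \max(2, p, |S|)$ in case (2). In both cases $\Sch_\lambda V \ne 0$. If some column of $S$ has more than $\dim V$ boxes, then $M_S = 0$, so $m_\lambda(S) = 0$, and $c_\lambda(S) = 0$ by Proposition~\ref{prop:inequality}.

Otherwise, each column has either at most two boxes or exactly $\dim V$ boxes. Let $S'$ be obtained by deleting the $k$ columns which have more than two boxes. Then $W_S = W_{S'} \times V^k$, and $M_S$ is obtained by multiplying $M_{S'}$ by a product of $k$ maximal minors of $\alpha$. So Proposition~\ref{prop:equality} for $S'$ gives $\dim M_S = \deg W_S$. By \eqref{eq:schur} and Lemma~\ref{lem:FW}, this says that
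$$\sum_\mu \big( m_\mu(S) - c_\mu(S) \big) \dim \Sch_\mu V = 0.$$
Every term is nonnegative by Proposition~\ref{prop:inequality}, so every term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Combine Theorem~\ref{thm:liu} for $\lambda = (t^s)$ with Lemmas~\ref{lem:rank} and \ref{lem:fineschubert}.
\end{proof}

\section{Counting completions}\label{sec:completions}

We again write $s = p-r$ and $t = q-r$. Let $M$ be a general point of $X_r$. Choose an $s \times p$ matrix $\alpha$ and a $t \times q$ matrix $\beta$ of full rank with $\alpha M = 0$ and $M \beta^{\mathsf T} = 0$. All maximal minors of $\alpha$ and $\beta$, and all $r \times r$ minors of $M$, are nonzero. The tangent space of $X_r$ at $M$ is $\{Z : \alpha Z \beta^{\mathsf T} = 0\}$. So $N_r(S)$ is finite if and only if the vectors $\alpha_i \otimes \beta_j$ for $(i,j) \in S$ are linearly independent. If this holds and $|S| = st$, then $N_r(S) = \llbracket z^S \rrbracket \mathfrak{F}_r$. It remains to treat smaller diagrams.

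When $s = 3$, we call $S$ \textbf{reducible} if there is a set $I$ of two rows such that the set $C$ of columns having a box outside of the rows $I$ satisfies $|C| < t$ and $|S| = 2t + |C|$. In this case, let $\widehat{S}$ be obtained from $S$ by choosing $t - |C|$ columns outside of $C$ and adding to each of them one box outside of the rows $I$. Then $|\widehat{S}| = 3t$.

\begin{proposition}\label{prop:reduce}
Suppose that $s \le 3$, that $|S| < st$, and that $N_r(S)$ is finite. If $s = 3$ and $S$ is reducible, then $N_r(S) = N_r(\widehat{S})$. Otherwise $N_r(S) = 1$.
\end{proposition}

\begin{proof}
Suppose that $S$ is reducible. After deleting the rows $I$, we have a matrix with $r+1$ rows in which $r$ columns contain no box of $\widehat{S}$. These columns span a hyperplane whose equation has no zero coefficient, and in any completion all of the truncated columns lie in this hyperplane. This determines each entry in $\widehat{S} \setminus S$, so $N_r(S) = N_r(\widehat{S})$.

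For the second claim, we use the stress argument of \cite{Connelly}, see also \cite{KTT}. Let $\Omega$ be the space of $s \times t$ matrices $\omega$ such that $\alpha^{\mathsf T} \omega \beta$ vanishes on $S$. It has dimension $st - |S| > 0$. Let $\Lambda \subset \C^s$ be the span of the columns of all $\omega \in \Omega$, so $\Lambda \ne 0$.

Let $\pi \colon X_r \to \A^{S^c}$ be the projection, and let $M' \in X_r$ satisfy $\pi(M') = \pi(M)$. As $\pi$ is generically finite onto its image and $M$ is general, $M'$ has rank $r$, and the tangent spaces at $M$ and $M'$ have the same image under $\pi$. For $\omega \in \Omega$, the matrix $\alpha^{\mathsf T} \omega \beta$ is supported on $S^c$ and is conormal to $X_r$ at $M$. It is therefore conormal at $M'$, which implies that
\begin{equation}\label{eq:stress}
\nu^{\mathsf T} \alpha M' = 0 \quad \text{for all } \nu \in \Lambda.
\end{equation}

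\underline{Case 1: $\dim \Lambda \ge s-1$.} Suppose that $Z = M' - M$ is nonzero. The vectors $(\alpha_i)_{i \in S_j}$ are independent, so $\alpha Z_j \ne 0$ for every nonzero column $Z_j$. By \eqref{eq:stress}, we must have $\dim \Lambda = s-1$, and the columns of $M$ and $M'$ lie in the $(r+1)$-dimensional space
$$E = \{v \in \C^p : \nu^{\mathsf T} \alpha v = 0 \text{ for all } \nu \in \Lambda\}.$$
Let $f$ and $f'$ be nonzero linear forms on $E$ which vanish on the columns of $M$ and $M'$, respectively. The kernel of $f$ is the kernel of $\alpha$, so $f(Z_j) \ne 0$ whenever $Z_j \ne 0$. For small $\epsilon$, replace each such column $M_j$ of $M$ by
$$M_j + \frac{\epsilon f'(Z_j)}{f(Z_j) + \epsilon f'(Z_j)} \, Z_j.$$
Because $f'(M_j) = -f'(Z_j)$ for all $j$, the form $f + \epsilon f'$ vanishes on every column of the resulting matrix, which is therefore a completion. There are finitely many completions, so $f'(Z_j) = 0$ for all $j$. Then $f'$ vanishes on the columns of $M$, so it is proportional to $f$. This contradicts $f(Z_j) \ne 0$. Hence $N_r(S) = 1$.

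\underline{Case 2: $s = 3$ and $\dim \Lambda = 1$.} Let $\nu$ span $\Lambda$, and let $I = \{i : \nu^{\mathsf T} \alpha_i = 0\}$, so $|I| \le 2$. Let $C$ be the set of columns with a box outside of the rows $I$. Each element of $\Omega$ has the form $\nu \rho^{\mathsf T}$, with $\rho$ orthogonal to $\beta_j$ for all $j \in C$. Conversely, $\nu' \rho^{\mathsf T} \in \Omega$ for any such $\rho$ and any $\nu'$ orthogonal to $\alpha_i$ for all $i \in I$. As $\Omega \ne 0$ and $\dim \Lambda = 1$, it follows that $|C| < t$, that $|I| = 2$, and that $3t - |S| = \dim \Omega = t - |C|$. So $S$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Test whether the vectors $\alpha_i \otimes \beta_j$ for $(i,j) \in S$ are independent at a random integer point. If they are not, output $k$. Suppose they are. If $|S| < st$, then we test reducibility by trying all pairs of rows, and Proposition~\ref{prop:reduce} either gives the answer $1$ or allows us to replace $S$ by $\widehat{S}$. So we may assume that $|S| = st$, and then $N_r(S) = \rk D_S$ by Theorem~\ref{thm:fine}.

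For general $\alpha^{(1)}, \dotsc, \alpha^{(k)}$ and $\beta^{(1)}, \dotsc, \beta^{(k)}$, the $k \times k$ matrix $\big( D_S(\alpha^{(a)}, \beta^{(b)}) \big)_{a,b}$ has rank $\min(k, \rk D_S)$. We output its rank at a random integer point. Each of the two random evaluations is correct unless a fixed nonzero polynomial of degree at most $2kpq$ vanishes. By the Schwartz--Zippel lemma, it suffices to choose the coordinates independently and uniformly from $\{1, \dotsc, 12kpq\}$. All of the determinants and ranks can then be computed in polynomial time.
\end{proof}

\end{document}
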